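\documentclass[10pt,a4paper]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\DR}{DR}

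\begin{document}

\title{The exact range of comparison between relative log de Rham-Witt cohomology and relative log crystalline cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the log smooth morphisms of fine log schemes, with $p$ nilpotent, for which the relative log de Rham-Witt complex computes the relative log crystalline cohomology. The comparison holds for every $p$-saturated morphism, over an arbitrary base and with coefficients in an arbitrary crystal. This removes the condition on the base from a theorem of Hirayama and Shiho. With constant coefficients the comparison holds for a strictly larger class: for fs log schemes of characteristic $p$, it consists of the morphisms which become saturated after one base change by Frobenius. Over an fs base, we also determine when the comparison holds after inverting $p$.
\end{abstract}

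\tableofcontents

\section*{Introduction}

Illusie \cite{Il} showed that the de Rham-Witt complex of a smooth scheme over a perfect base of characteristic $p$ computes its crystalline cohomology. Langer and Zink \cite{LZ} extended the complex and the theorem to bases on which $p$ is nilpotent. Coefficients in crystals were treated, under flatness hypotheses, in \cite{Et}, \cite{LZ} and \cite{Be}. The logarithmic theory of Hyodo and Kato \cite{HK} concerns log smooth morphisms of Cartier type over a perfect field; Yao \cite{Ya} gave another construction in that setting.

For a morphism $f:X\to Y$ of fine log schemes on which $p$ is nilpotent, Matsuue \cite{Ma} defined a relative log de Rham-Witt complex $W_m\Lambda^\bullet_{X/Y}$. It receives a comparison morphism
\[ c_m:\mathbb{R}u_{m*}\mathcal{O}_m\longrightarrow W_m\Lambda^\bullet_{X/Y} \]
from the complex which computes the log crystalline cohomology of $X/W_m(Y)$. He proved that $c_m$ is a quasi-isomorphism for relative normal crossing divisors and for semistable log schemes. The most general result known to us is that of Hirayama and Shiho \cite[Thm.~4.3.2]{HS}. They assume that $f$ is a log smooth saturated morphism of fs log schemes and that $Y$ is, \'etale locally, strict and smooth over $\Spec(R[Q]/JR[Q],Q)$ for a radical ideal $J$ of a sharp fs monoid $Q$. The last condition excludes bases as simple as $\Spec(\Z/p^2,\N)$ with $1\mapsto p$. They also deduced from \cite{HK} the case of $p$-saturated morphisms of fine log schemes over a perfect field \cite[Cor.~A.2]{HS}, and they found a log smooth morphism for which the comparison fails \cite[Rem.~3.3.3]{HS}.

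In this article we determine exactly when $c_m$ is a quasi-isomorphism. For an integer $e\geq 0$, consider the following condition on a homomorphism $\theta:Q\to P$ of fine monoids.
\bigskip

\noindent
$(C_e)$ \, If $h\in P^{\gp}$, $q\in Q^{\gp}$ and $p^{e+1}h+\theta(q)\in P$, then there is an element $q'\in Q^{\gp}$ with $p^eh+\theta(q')\in P$ and $q-pq'\in Q$.
\bigskip

\noindent
We say that $f$ satisfies $(C_e)$ at a geometric point $x$ of $X$ if the map of characteristic monoids $\overline{\mathcal{M}}_{Y,f(x)}\to\overline{\mathcal{M}}_{X,x}$ does, and that $f$ satisfies $(C_e)$ if this holds at every $x$. The condition $(C_0)$ is the $p$-quasi-saturatedness of Tsuji \cite{Ts}, and $(C_e)$ becomes weaker as $e$ grows. For log smooth morphisms of fs log schemes of characteristic $p$, it means that $f$ becomes saturated after $e$ base changes by the Frobenius of $Y$.

Let $f$ be log smooth, and suppose for the moment that $Y$ is fs or that $f$ is flat. Put $c_\infty=\mathbb{R}\varprojlim c_m$. We prove the following.
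\begin{enumerate}[(1)]
\item If $f$ satisfies $(C_1)$, all the $c_m$ are quasi-isomorphisms. Conversely, if $c_m$ is a quasi-isomorphism for one $m$ with $3\leq m\leq\infty$, then $f$ satisfies $(C_1)$ (Theorem \ref{thm:main}). The bound $3$ is optimal.
\item The comparison holds with coefficients in all crystals on all \'etale $X$-schemes if and only if $f$ satisfies $(C_0)$ (Theorem \ref{thm:coeff}). No flatness of the crystal is needed.
\item After inverting $p$, the map $c_\infty$ is an isomorphism on the cohomology of every affine \'etale $X$-scheme if and only if, at each point, $f$ satisfies $(C_e)$ for some $e$ (Theorem \ref{thm:isog}).
\end{enumerate}
For an arbitrary log smooth morphism of fine log schemes, (1) and (2) remain true once a flatness condition is added to $(C_1)$ and $(C_0)$, and we prove them in this generality. In particular, the comparison theorem holds, with coefficients, for every log smooth $p$-saturated morphism over every fine base on which $p$ is nilpotent.

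As an illustration, take the family $T_1^{n_1}\cdots T_r^{n_r}=t$, where $t$ is a non-unit of the base ring and some $n_i$ is prime to $p$. The comparison holds with all coefficients exactly when every $n_i$ is $1$, with constant coefficients exactly when every $n_i$ is $1$ or $p$, and after inverting $p$ exactly when every $n_i$ is a power of $p$. Thus, even over the standard log point, it holds for some non-reduced schemes, which are not of Cartier type.

The proof rests on a presentation of the log de Rham-Witt complex of $S=R\otimes_{\Z[Q]}\Z[P]$ by generators and relations, valid for every pre-log ring $(R,Q)$. Weight decompositions are the basic tool of \cite{Il}, \cite{LZ}, \cite{Ma} and \cite{HS}. The weights in $P[\frac1p]$ used in \cite{HS} are not defined for a general $R$, but their images in $(P^{\gp}/Q^{\gp})[\frac1p]$ are. Using them, we show that the complex is always quasi-isomorphic to a de Rham complex with coefficients in an explicit submodule $Z_m$ of $W_m(S)$. The problem then becomes one about Witt vectors.

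Section 1 recalls the objects involved and fixes local charts. Section 2 contains the presentation and computes the cone of $c_m$. Section 3 solves the resulting problem about Witt vectors. Section 4 contains the main theorems and examples.

Throughout, $p$ is a prime, monoids are written additively, and log schemes are fine, with $p$ nilpotent on them. The words flat and \'etale refer to the underlying schemes, and an \'etale $X$-scheme carries the log structure induced from $X$.

\section{Preliminaries}

\subsection{Relative log de Rham-Witt complex}

Let $(R,Q)\to(S,P)$ be a morphism of pre-log $\Z_{(p)}$-algebras, with structure map $\alpha:P\to S$. A log $F$-$V$-procomplex over it \cite[Def.~3.4]{Ma} is a projective system $\{E_m^\bullet\}$ of graded commutative $W_m(S)$-algebras, in which odd elements have square zero, with the following compatible data. There is a $W_m(R)$-linear differential $d$ satisfying the Leibniz rule. There is a homomorphism $d\log:P\to E^1_m$ with closed values, zero on $Q$, such that $d[\alpha(a)]=[\alpha(a)]\,d\log a$. Finally there are graded ring maps $F:E^\bullet_{m+1}\to E^\bullet_m$ and graded additive maps $V:E^\bullet_m\to E^\bullet_{m+1}$, compatible with those on Witt vectors, such that
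\[ FV=p,\quad FdV=d,\quad Fd[s]=[s]^{p-1}d[s],\quad V(\omega\, F\eta)=V(\omega)\,\eta,\quad F\,d\log a=d\log a. \]
These imply $Vd=p\,dV$.

The initial log $F$-$V$-procomplex is $W_m\Lambda^\bullet_{(S,P)/(R,Q)}$. It is generated as a ring by $W_m(S)$, $dW_m(S)$ and $d\log P$ \cite[\S3.4, Prop.~3.5]{Ma}. If $S'$ is \'etale over $S$, then $W_m(S')$ is \'etale over $W_m(S)$, and the complex of $(S',P)$ is obtained from that of $(S,P)$ by extension of scalars \cite[Prop.~3.7]{Ma}. These complexes define a complex of quasi-coherent $W_m(\mathcal{O}_X)$-modules $W_m\Lambda^\bullet_{X/Y}$ on the \'etale site \cite[Prop.-Def.~3.10]{Ma}.

\subsection{Comparison morphism with coefficients}

We give $I_m:=VW_{m-1}(R)$ its canonical divided powers $\gamma_n(V\eta)=\frac{p^{n-1}}{n!}V(\eta^n)$. Let $\mathcal{O}_m$ be the structure sheaf of the log crystalline topos of $X/W_m(Y)$, and let $u_m$ be the projection to the \'etale topos of $X$. A crystal means a crystal of $\mathcal{O}_m$-modules, with no further condition.

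Suppose that $X$ is immersed in a log smooth $Y$-scheme with a log Frobenius lift $\{\mathcal{X}_m\}$ in the sense of \cite[Def.~5.4]{Ma}. Let $\mathcal{D}$ be the log pd-envelope of $X$ in $\mathcal{X}_m$. The lift provides a morphism $W_m(X)\to\mathcal{D}$ and a map of differential graded algebras
\[ \mathcal{O}_{\mathcal{D}}\otimes\Lambda^\bullet_{\mathcal{X}_m/W_m(Y)}\longrightarrow W_m\Lambda^\bullet_{X/Y}, \]
which represents $c_m$ \cite[\S1.3]{HS}.

For a crystal $\mathcal{E}$, the module $\mathcal{E}_{\mathcal{D}}$ has an integrable connection $\nabla$, whose de Rham complex represents $\mathbb{R}u_{m*}\mathcal{E}$ \cite[Thms.~6.2, 6.4]{Ka}. This de Rham complex maps to
\[ \mathcal{E}_{\mathcal{D}}\otimes_{\mathcal{O}_{\mathcal{D}}}W_m\Lambda^\bullet_{X/Y}=\mathcal{E}_{W_m(X)}\otimes_{W_m(\mathcal{O}_X)}W_m\Lambda^\bullet_{X/Y}, \]
which has the differential $s\otimes\omega\mapsto\nabla(s)\omega+s\otimes d\omega$. The construction is functorial in the immersion, and two immersions are dominated by their product. So the last complex is defined globally. The simplicial construction of \cite[\S1.3]{HS} then gives
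\[ c_m(\mathcal{E}):\mathbb{R}u_{m*}\mathcal{E}\longrightarrow\mathcal{E}_{W_m(X)}\otimes_{W_m(\mathcal{O}_X)} W_m\Lambda^\bullet_{X/Y}, \]
as in the non-logarithmic case \cite[\S3]{LZ}. It is compatible with \'etale localization on $X$ and $Y$. The maps $c_m=c_m(\mathcal{O}_m)$ come from a map of projective systems of complexes, so $c_\infty=\mathbb{R}\varprojlim c_m$ is defined. Unless $\infty$ is explicitly allowed, $m$ is finite.

\subsection{Standard charts}\label{sec:charts}

Let $f:X\to Y$ be log smooth, let $x$ be a geometric point of $X$ and put $y=f(x)$.

\begin{definition}\label{def:chart}
A standard chart at $x$ consists of affine \'etale neighborhoods $\Spec S'$ of $x$ and $\Spec R$ of $y$, a morphism $\Spec S'\to\Spec R$ over $f$, and a chart $Q\to P$ of it by fine monoids, such that:
\begin{enumerate}[(i)]
\item $Q\to P$ is injective and $G:=P^{\gp}/Q^{\gp}$ has no $p$-torsion;
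\item $S'$ is \'etale over $S:=R\otimes_{\Z[Q]}\Z[P]$;
\item an element of $P$ (resp.\ $Q$) whose image is invertible at $x$ (resp.\ $y$) lies in $P^*$ (resp.\ $Q^*$).
\end{enumerate}
\end{definition}

Charts with (i) and (ii) exist by \cite[Thm.~3.5]{Ka} and \cite[Thm.~IV.3.3.1]{Og}. We achieve (iii) by localizing the monoids and shrinking. Then $Q\cap P^*=Q^*$, and $Q/Q^*\to P/P^*$ is the map of characteristic monoids at $x$.

Fix a standard chart. We write $t^q\in R$ and $T^a\in S$ for the images of $q\in Q$ and $a\in P$, and $\bar a$ for the class of $a$ in $G$. Put $P_g=\{a\in P\,;\,\bar a=g\}$ and $L=G\otimes\Z_{(p)}$. The module $L$ is free of finite rank. Let
\[ A_m=W_m(R)\otimes_{\Z[Q]}\Z[P],\qquad \delta:A_m\to W_m(S),\quad \eta T^a\mapsto\eta[T^a], \]
where $q\in Q$ acts on $W_m(R)$ by $[t^q]$. The rings $A_m$, including $A_1=S$, are graded by $G$.

The ideal $I_m$ is nilpotent, so $S'$ lifts uniquely to an \'etale $A_m$-algebra $A'_m$. For an $A_m$-module $M$ we put $M'=A'_m\otimes_{A_m}M$. By uniqueness of \'etale lifts, $W_m(S)'=W_m(S')$. The rings $A'_m$ and the maps $\delta:A'_m\to W_m(S')$ belong to a log Frobenius lift (\cite[Lem.~5.5]{Ma}; compare \cite[Ex.~1.3.2]{HS}). We use this lift to compute the comparison morphism.

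Since $A_m$ need not be flat over $W_m(R)$, the divided powers of $I_m$ need not extend to it. Let $D_m$ be the pd-envelope of $I_mA_m$ compatible with them. The divided powers of the generators of this ideal come from $W_m(R)$, so $D_m$ is the largest quotient of $A_m$ to which $\gamma$ extends. The map $\delta$ factors through $D_m$, and $\mathcal{D}=\Spec D'_m$. We have $D_1=S$, and
\begin{equation}\label{eq:Dtrunc}
D_m=D_{m+1}/V^m(R)D_{m+1}
\end{equation}
because $V^m(R)$ is a sub-pd-ideal of $I_{m+1}$. Moreover $D_m$ is a graded quotient of $A_m$. Indeed, $\gamma$ extends to the flat $D_m$-algebra $D_m[G]$, so the coaction $A_m\to A_m[G]$ descends to $D_m$.

For a graded $A_m$-module $M$ and $e\geq0$, put
\[ M^{[e]}=\bigoplus_{g\in p^eG}M_g,\qquad P^{[e]}=\bigcup_{g\in p^eG}P_g. \]
The subring $A_m^{[e]}$ contains every $(T^a)^{p^e}$, and $p$ is nilpotent. Hence $\Spec A_m\to\Spec A_m^{[e]}$ is a universal homeomorphism, and $A'_m$ descends uniquely to an \'etale $A_m^{[e]}$-algebra $A'^{[e]}_m$. Consequently $M'=A'^{[e]}_m\otimes_{A_m^{[e]}}M$ is graded by $G/p^eG$, compatibly with changes of $e$ and $m$. We denote its part of degree zero by $M'^{[e]}$. We say that a property holds \emph{at $x$} if it holds after localization at the prime ideal determined by $x$.

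\section{Relative log de Rham-Witt complex of a chart}

In this section we describe $W_m\Lambda^\bullet:=W_m\Lambda^\bullet_{(S,P)/(R,Q)}$ for $S=R\otimes_{\Z[Q]}\Z[P]$. We first give generators and relations. We then find a de Rham subcomplex with acyclic quotient, and use it to compute the cone of the comparison morphism. Condition (iii) of Definition \ref{def:chart} plays no role here.

\subsection{Generators and relations}

In this subsection, $(R,Q)$ is any pre-log $\Z_{(p)}$-algebra and $Q\to P$ is any homomorphism of fine monoids. Let $G$ be the cokernel of $Q^{\gp}\to P^{\gp}$, and define $S$, $A_m$ and $\delta$ by the same formulas as before. The map $d\log$ factors through $G$ and extends multiplicatively to $\bigwedge^\bullet G$. Let $\epsilon$ be a symbol, put $\Xi=\bigwedge^\bullet(\Z\epsilon\oplus G)$, and define
\[ \Psi:W_m(S)\otimes_{\Z}\Xi\to W_m\Lambda^\bullet,\qquad w\otimes\zeta\mapsto w\,d\log\zeta,\quad w\otimes\epsilon\zeta\mapsto dw\,d\log\zeta\qquad(\zeta\in\textstyle\bigwedge^\bullet G). \]
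Under $\Psi$, left multiplication by $\epsilon$ corresponds to $d$, and left multiplication by $g\in G$ corresponds to left multiplication by $d\log g$.

\begin{theorem}\label{thm:pres}
The map $\Psi$ is surjective. Its kernel is additively generated by the elements
\begin{equation}\label{eq:rel}
V^u\delta(z)\otimes(p^u\epsilon-g)\xi\qquad(0\leq u<m,\ g\in G,\ z\in A_{m-u,g},\ \xi\in\Xi).
\end{equation}
\end{theorem}

\begin{proof}
The three steps adapt the product formulas of \cite[\S2.2]{HS}, the ghost components of \cite[\S2.4]{LZ} and the passage to quotients of \cite[Prop.~3.11]{Ma}, respectively.
\medskip

\noindent
{\bf Step 1.} The map $\Psi$ is surjective and kills \eqref{eq:rel}.

By the $V$-filtration, $W_m(S)$ is additively generated by the elements $V^u\delta(z)$ with $z$ homogeneous. If $z$ has degree $g$, then
\begin{equation}\label{eq:ddelta}
d\delta(z)=\delta(z)\,d\log g.
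\end{equation}
For $w=V^u\delta(z)$ this gives $p^udw=V^u(d\delta(z))=w\,d\log g$. Applying $d$ and multiplying by logarithmic forms, we see that $\Psi$ kills \eqref{eq:rel}.

Let $w_1=V^v\delta(z_1)$, where $v\leq u$ and $z_1$ has degree $g_1$. Then
\begin{equation}\label{eq:prod}
\begin{gathered}
w\,dw_1=V^u\bigl(\delta(z)\,F^{u-v}d\delta(z_1)\bigr)=V^u\bigl(\delta(z)\,F^{u-v}\delta(z_1)\bigr)\,d\log g_1,\\
w_1\,dw=d(ww_1)-w\,dw_1,\qquad dw\,dw_1=d(w\,dw_1).
\end{gathered}
\end{equation}
So the image of $\Psi$ is a subring. It contains the generators of $W_m\Lambda^\bullet$.
\medskip

\noindent
{\bf Step 2.} The theorem holds if $R$ is $p$-torsion free, $Q=0$ and $P=\N^r$.

For $k\in\N[\frac1p]^r$, let $u\geq0$ be minimal with $p^uk\in\N^r$. Put $W_k=V^u(W_{m-u}(R)[T^{p^uk}])$, which is zero if $u\geq m$, and put $\rho_k=p^u\epsilon-p^uk$. For $i\geq u$ we have $V^i(\eta[T^{p^ik}])=V^u(V^{i-u}(\eta)[T^{p^uk}])$, so the groups $W_k$ generate $W_m(S)$. The vector $\rho_k$ is primitive. Hence the map $\pi_k:\Xi\to\bigwedge^\bullet\Q^r$ which sends $\epsilon$ to $k$ and is the inclusion on $\Z^r$ identifies $\Xi/\rho_k\Xi$ with a lattice. It suffices to prove that
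\begin{equation}\label{eq:free}
\bigoplus_kW_k\otimes(\Xi/\rho_k\Xi)\longrightarrow W_m\Lambda^\bullet
\end{equation}
is injective.

Let $\mathcal{G}_m$ be the product, indexed by $0\leq i<m$, of copies of the log de Rham algebra $S[\frac1p]\otimes\bigwedge^\bullet\Z^r$. It is a $W_m(S)$-algebra through the ghost components $\mathbf{w}_i$. Define
\[ d(\omega_i)_i=(p^{-i}d\omega_i)_i,\quad d\log a=(1\otimes a)_i,\quad F(\omega_i)_i=(\omega_{i+1})_i,\quad V(\omega_i)_i=(0,p\omega_0,p\omega_1,\ldots). \]
Noting that $d[s]=(s^{p^i-1}ds)_i$, one checks directly that $\{\mathcal{G}_m\}$ is a log $F$-$V$-procomplex. So there is a map $W_m\Lambda^\bullet\to\mathcal{G}_m$.

For $w\in W_k$, the element $\mathbf{w}_i(w)$ is zero if $i<u$ and lies in $RT^{p^ik}$ otherwise. Hence $\Psi(w\otimes\xi)$ maps to $(\mathbf{w}_i(w)\otimes\pi_k(\xi))_i$. The ghost map is injective, and different $k$ give different monomials in each component. Thus the composite of \eqref{eq:free} with the map to $\mathcal{G}_m$ is injective.
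\medskip

\noindent
{\bf Step 3.} The general case.

Choose surjections $\widetilde R\to R$ and $\N^r\to P$, where $\widetilde R$ is a $p$-torsion free $\Z_{(p)}$-algebra. We mark with a tilde the objects attached to $(\widetilde R[\N^r],\N^r)/(\widetilde R,0)$. Let $H=\Ker(\Z^r\to G)$, and let $E_m$ be the quotient of $W_m\widetilde\Lambda^\bullet$ by the ideal generated by $d\log H$. The operators $d,F,V$ descend to $\{E_m\}$. Grade $\widetilde A_n$ by $G$. Then \eqref{eq:ddelta} holds in $E_n$ for every $G$-homogeneous $z$, and therefore so does \eqref{eq:prod}.

The ideal $\fa_n=\Ker(\widetilde A_n\to A_n)$ is $G$-homogeneous. It maps onto $\fa:=\fa_1$, because $\widetilde I_n\widetilde A_n\to I_nA_n$ is surjective. Hence $W_m(\fa)$ is additively generated by the $V^u\delta(z)$ with $z\in\fa_{m-u}$ homogeneous. Let $J_m\subset E_m$ be the image of $W_m(\fa)\otimes\widetilde\Xi$. By \eqref{eq:prod}, applied with one of $z,z_1$ in the relevant $\fa_n$, it is an ideal. It is stable under $d$ and restriction. It is stable under $V$ since $Vd=p\,dV$, and under $F$ by $FdV=d$ and \eqref{eq:ddelta}.

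It follows that $\{E_m/J_m\}$ is a log $F$-$V$-procomplex over $(S,P)/(R,Q)$. Every such procomplex is also one over $(\widetilde S,\N^r)/(\widetilde R,0)$, and the unique map to it from $W_m\widetilde\Lambda^\bullet$ kills $d\log H$, $W_m(\fa)$ and $dW_m(\fa)$. So $E_m/J_m=W_m\Lambda^\bullet$. This says that $\Ker\Psi$ is the image of $\Ker\widetilde\Psi$ in $W_m(S)\otimes\Xi$. By Step 2, that image is generated by elements of the form \eqref{eq:rel}.
\end{proof}

\subsection{Decomposition by weights}

We return to a standard chart. Regard $G$ as a subgroup of $G[\frac1p]$, and put $S_k=0$ for $k\notin G$. For $k\in G[\frac1p]$, let $W_{m,k}$ be the set of Witt vectors $(s_0,\ldots,s_{m-1})$ with $s_i\in S_{p^ik}$. The Witt addition polynomials are isobaric, so $W_{m,k}$ is a subgroup. The $V$-filtration shows that $W_m(S)=\bigoplus_kW_{m,k}$.

The relations \eqref{eq:rel} respect this decomposition. Thus $W_m\Lambda^\bullet=\bigoplus_kW_m\Lambda_k^\bullet$, where
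\begin{equation}\label{eq:weight}
W_m\Lambda^\bullet_k=(W_{m,k}\otimes\Xi)\Big/\sum_{u\,;\ p^uk\in G}V^u\delta(A_{m-u,p^uk})\otimes(p^u\epsilon-p^uk)\Xi.
\end{equation}
From now on we replace $\Xi$ by $\bigwedge^\bullet(\Z_{(p)}\epsilon\oplus L)$, which does not change these tensor products.

\begin{definition}
For $g\in G$, put
\[ Z_{m,g}=\sum_{u=0}^{m-1}p^uV^u\delta(A_{m-u,p^ug})\subset W_{m,g},\qquad Z_m=\bigoplus_{g\in G}Z_{m,g}. \]
\end{definition}

Since $F\delta(A_{n+1,g})\subset\delta(A_{n,pg})$, the group $Z_m$ is a graded $A_m$-submodule of $W_m(S)$. It contains $\delta(A_m)$.

Let $\Kos(g)$ be the complex $\bigwedge^\bullet L$ whose differential is left multiplication by $g$. For a graded $A_m$-module $M$, put $\DR(M)=\bigoplus_gM_g\otimes\Kos(g)$. Then $\DR(A_m)$ is the log de Rham complex of $(A_m,P)$ over $W_m(R,Q)$. By a connection on an $A_m$-module $E$ we mean a log connection $\nabla:E\to E\otimes L$ relative to $W_m(R,Q)$.

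\begin{prop}\label{prop:dr}
The map $\Psi$ induces an injection $\DR(Z_m)\to W_m\Lambda^\bullet$ of differential graded $\DR(A_m)$-modules. Let $N^\bullet$ be its cokernel, and let $E$ be an $A_m$-module with an integrable connection.
\begin{enumerate}[(1)]
\item The complex $E\otimes_{A_m}N^\bullet$ is acyclic.
\item Suppose that $E$ is flat, or that $Z_{m,g}=W_{m,g}$ for all $g\in G$. Then $E\otimes_{A_m}\DR(Z_m)\to E\otimes_{A_m}W_m\Lambda^\bullet$ is a quasi-isomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
For $k=g\in G$, the denominator in \eqref{eq:weight} is $Z_{m,g}\otimes(\epsilon-g)\Xi$. Since $\Xi=\bigwedge^\bullet L\oplus(\epsilon-g)\Xi$, we obtain the asserted injection, and
\[ N_g^\bullet=(W_{m,g}/Z_{m,g})\otimes\Xi\quad(g\in G),\qquad N_k^\bullet=W_m\Lambda_k^\bullet\quad(k\notin G). \]
Let $\tau_g$ be the automorphism of $\Xi$ which fixes $L$ and sends $\epsilon$ to $\epsilon-g$. By \eqref{eq:ddelta} and the Leibniz rule, $z\in A_{m,g}$ acts on $W_m\Lambda^\bullet$ by
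\begin{equation}\label{eq:action}
w\otimes\xi\longmapsto\delta(z)w\otimes\tau_g(\xi).
\end{equation}
So $N^\bullet$ is the direct sum of the differential graded submodules $N_\sigma^\bullet=\bigoplus_{k\in\sigma}N_k^\bullet$, for $\sigma\in G[\frac1p]/G$.

Fix $\sigma$ and $k_0\in\sigma$. We choose a linear form $\nu:L\to p\Z_{(p)}$, and extend it to $G[\frac1p]$, as follows. If $\sigma=G$, take $\nu=0$. Otherwise $k_0=p^{-v}g_0$ with $v\geq1$ and $g_0\in G\setminus pG$. Then $g_0$ is part of a basis of $L$, and we choose $\nu$ with $\nu(k_0)=1$. For $k\in\sigma$, define a linear form $\mu_k$ on $\Z_{(p)}\epsilon\oplus L$ by
\[ \mu_k|_L=\nu,\qquad\mu_k(\epsilon)=1+\nu(k-k_0). \]
Contraction with $\mu_k$ is well defined on $N_k^\bullet$. This is clear if $\sigma=G$, and otherwise it follows from $\mu_k(p^u\epsilon-p^uk)=0$. Let $\iota$ be the resulting endomorphism of $N_\sigma^\bullet$, of degree $-1$. As $\mu_{k+g}\circ\tau_g=\mu_k$, formula \eqref{eq:action} shows that $\iota$ is $A_m$-linear. Thus it extends to $E\otimes_{A_m}N_\sigma^\bullet$.

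Take $s\in E$ and $\omega\in N_k^\bullet$, and write $\nabla s=\sum_is_i\otimes g_i$. Then
\[ (\nabla\iota+\iota\nabla)(s\otimes\omega)=s\otimes\omega+\nu(k-k_0)\,s\otimes\omega+\sum_i\nu(g_i)\,s_i\otimes\omega. \]
So $\nabla\iota+\iota\nabla$ is the identity modulo $p$. It is therefore an automorphism, and it is null-homotopic. This proves (1).

For (2), it remains to see that the map is injective. This is clear if $E$ is flat. In the other case $\DR(Z_m)$ is the direct summand $\bigoplus_{g\in G}W_m\Lambda_g^\bullet$.
\end{proof}

\subsection{Cone of comparison morphism}

In this subsection $X=\Spec S'$ and $Y=\Spec R$. Let $\mathcal{C}_m$ be the complex $\delta:D_m\to Z_m$, placed in degrees $-1$ and $0$. For $m=\infty$, we define $D'^{[e]}_m$ and $Z'^{[e]}_m$ as the projective limits over finite $m$. The transition maps are surjective.

An element $h\in P^{\gp}$ defines an invertible crystal $\mathcal{L}_h$. On a pd-thickening $T$, it is the line bundle attached to the $\mathcal{O}_T^*$-torsor of lifts to $\mathcal{M}_T^{\gp}$ of the class of $-h$ in $\overline{\mathcal{M}}_X^{\gp}$. Its value on $\mathcal{D}$ is $\mathcal{O}_{\mathcal{D}}$ with the connection $d-d\log h$. In particular $\mathcal{L}_0=\mathcal{O}_m$.

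Choose $n$ with $p^n=0$ in $W_m(R)$. The derivation of $A'_m$ vanishes on $A_m^{[n]}$, hence on its \'etale extension $A'^{[n]}_m$. Apply Proposition \ref{prop:dr}(2) to the flat module $A'_m$ with the connection $d-d\log h$. We get
\begin{equation}\label{eq:cone}
\mathbb{R}\Gamma(X,\Cone c_m(\mathcal{L}_h))\cong\bigoplus_{g\in G/p^nG}\mathcal{C}'_{m,g}\otimes\Kos(g-\bar h),
\end{equation}
where any lift of $g$ may be used in the Koszul complex. This is compatible with restriction in $m$. The right side is a bounded complex of $A'^{[n]}_m$-modules whose formation commutes with \'etale localization. Hence its cohomology groups are the global sections of the cohomology sheaves of the cone.

\begin{prop}\label{prop:cone}
Let $e\geq1$.
\begin{enumerate}[(1)]
\item If $\delta:D_m^{[e]}\to Z_m^{[e]}$ is bijective at $x$, then $p^{e-1}$ kills the stalks at $x$ of the cohomology sheaves of $\Cone c_m$.
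\item Let $m\leq\infty$. If $p^{e-1}$ kills $H^*(X,\Cone c_m)$, then it kills the kernel and the cokernel of $\delta:D'^{[e]}_m\to Z'^{[e]}_m$.
\item If $c_m(\mathcal{L}_h)$ is a quasi-isomorphism for every $h$, then $\delta:D'_m\to Z'_m$ is bijective.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Take $n\geq e$ in \eqref{eq:cone} and pass to the stalk. The terms with $g\in p^eG$ become acyclic. Any other $g$ is $p^vg_0$ with $v<e$ and $g_0\notin pG$. Contraction with a linear form taking the value $1$ on $g_0$ shows that $p^v$ is null-homotopic on $\Kos(g)$.

(2), (3) Let $\lambda_1,\ldots,\lambda_r$ be a basis of the dual of $L$, and let $\mathcal{B}_m$ be the part of $\mathcal{C}'_m$ of degree $\bar h+p^eG$. Let $\partial_i$ be the endomorphism of $\mathcal{B}_m$ which is multiplication by $p^{-e}\lambda_i(g-\bar h)$ in degree $g+p^{n+e}G$. Then \eqref{eq:cone} has as a direct summand the Koszul complex of the commuting operators $p^e\partial_1,\ldots,p^e\partial_r$ on $\mathcal{B}_m$. These operators are compatible with restriction, so the same holds in the limit $m=\infty$.

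All terms are limits of groups killed by powers of $p$, so all cohomology groups below are derived $p$-complete. Recall that such groups are closed under kernels, cokernels and images, and that a $p$-divisible one is zero \cite[Tag 091N]{St}. Let $\partial$ be an endomorphism of a complex $M$ with derived $p$-complete cohomology. If $p^{e-1}$ kills the cohomology of the cone of $p^e\partial$, then $p^{e-1}H^*(M)\subset p^eH^*(M)$. So $p^{e-1}H^*(M)$ is $p$-divisible, hence zero.

Applying this $r$ times, we find that $p^{e-1}$ kills $H^*(\mathcal{B}_m)$ whenever it kills the cohomology of \eqref{eq:cone}. Taking $h=0$ gives (2). Taking $e=1$ and all $h$ gives (3).
\end{proof}

\section{Comparison in degree zero}

By Proposition \ref{prop:cone}, we have to decide when $\delta:D_m^{[e]}\to Z_m^{[e]}$ is bijective. We keep a standard chart at $x$. After analyzing $(C_e)$, we show that this condition together with a flatness condition is sufficient, and then that both are necessary when $m\geq3$.

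\subsection{Preliminaries on monoids}

The condition $(C_e)$ depends only on $Q/Q^*\to P/P^*$. It implies $(C_{e+1})$, as one sees by replacing $h$ by $ph$. It passes to localizations of $Q$ and $P$: if $p^{e+1}h+q+b\in P$, where $b\in P$ is inverted, apply it to $h+b$ and $q$. Hence, if $f$ satisfies $(C_e)$ at $x$, it does so in a neighborhood of $x$.

For a subset $\Delta$ of an abelian group, we write $p\Delta=\{pd\,;\,d\in\Delta\}$.

\begin{lemma}\label{lem:Ce}
The condition $(C_e)$ holds at $x$ if and only if $P_{pg}=Q+pP_g$ for all $g\in p^eG$.
\end{lemma}

\begin{proof}
Let $g=p^e\bar h$. The elements of $P_{pg}$ are the elements $p^{e+1}h+q$ of $P$ with $q\in Q^{\gp}$. Those of $P_g$ are the elements $p^eh+q'$ of $P$ with $q'\in Q^{\gp}$. The lemma follows from $p^{e+1}h+q=p(p^eh+q')+(q-pq')$.
\end{proof}

Put $\Delta_0=P^*\cap Q^{\gp}$. Fix a homomorphism $\ell:P\to\N$ with $\ell^{-1}(0)=P^*$; it exists because $P$ is fine \cite[\S I.2.2]{Og}. Each fiber of $\ell$ is finite modulo $P^*$. For fs monoids, the next lemma is closely related to the theory of saturated homomorphisms in \cite{Ts} and \cite[\S I.4.8]{Og}.

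\begin{lemma}\label{lem:structure}
Assume $(C_e)$ at $x$. Let $g\in p^eG$ with $P_g\neq\emptyset$. There are an element $a\in P_g$ and a group $\Delta_0\subset\Delta\subset Q^{\gp}$, with $\Delta/Q^*$ finite of order prime to $p$, such that
\[ P_{p^ig}=p^ia+\Delta+Q\qquad(i\geq0). \]
For $g=0$ we can take $a=0$ and $\Delta=\Delta_0$. If $Y$ is fs, then $\Delta=Q^*$.
\end{lemma}

\begin{proof}
From $P_0=Q+pP_0$ we get $\Delta_0=Q^*+p\Delta_0$. So the finitely generated group $\Delta_0/Q^*$ is finite. Let $\Gamma_g$ be the set of elements of $P_g$ on which $\ell$ is minimal. It is stable under $\Delta_0$ and finite modulo $\Delta_0$, hence finite modulo $Q^*$.

By Lemma \ref{lem:Ce}, the minimum of $\ell$ on $P_{pg}$ is $p$ times its minimum on $P_g$, and $\Gamma_{pg}=Q^*+p\Gamma_g$. Every sum of $p$ elements of $\Gamma_g$ lies in $\Gamma_{pg}$. Choose $a\in\Gamma_g$ and put $\Delta=\Gamma_g-a$. Then
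\[ \Delta\subset\Delta+\Delta\subset Q^*+p\Delta. \]
Counting classes modulo $Q^*$ shows that both inclusions are equalities. Thus $\Delta/Q^*$ is a finite group on which $p$ is surjective.

Let $b\in P_g$, and take $n$ with $p^n>\ell(b)$. By Lemma \ref{lem:Ce}, $(p^n-1)a+b=q+p^nc$ for some $q\in Q$ and $c\in P_g$. Then $p^n(\ell(c)-\ell(a))\leq\ell(b)<p^n$, so $c\in\Gamma_g$. Hence $b=a+p^n(c-a)+q\in a+\Delta+Q$. This proves the formula for $i=0$. The general case follows from $P_{p^ig}=Q+p^iP_g$. If $Y$ is fs, then $Q^{\gp}/Q^*$ is torsion free, so $\Delta=Q^*$.
\end{proof}

\begin{rem}\label{rem:sat}
A morphism is $p$-saturated if it is integral and satisfies $(C_0)$ \cite[Defs.~I.3.12, II.2.10]{Ts}. In characteristic $p$ this means that it is of Cartier type \cite[Prop.~II.2.14]{Ts}. If $Y$ is fs and $(C_0)$ holds, then every nonempty $P_g$ is a translate of $Q$ by Lemma \ref{lem:structure}. So $Q\to P$ is integral, and $f$ is $p$-saturated. If $X$ is also fs, this is equivalent to being saturated \cite[Thm.~II.3.1]{Ts}.

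Suppose that $X$ and $Y$ are fs of characteristic $p$. The map $(h,q)\mapsto p^eh+q$ identifies the fs pushout of $P$ along $p^e:Q\to Q$ with $P^{[e]}$. So $Q\to P^{[e]}$ is a chart for the fs base change of $f$ along the $e$-th power of the Frobenius of $Y$, and the source of this base change is homeomorphic to $X$. By Lemma \ref{lem:Ce}, $(C_e)$ for $Q\to P$ is $(C_0)$ for $Q\to P^{[e]}$. Therefore $f$ satisfies $(C_e)$ if and only if this base change is saturated.
\end{rem}

\subsection{Sufficiency and the role of flatness}

We introduce the following condition on a standard chart at $x$.
\bigskip

\noindent
$(F_e)$ \, The $R$-algebra $S^{[e]}=R\otimes_{\Z[Q]}\Z[P^{[e]}]$ is flat at $x$.
\bigskip

\noindent
The condition $(F_0)$ says that $f$ is flat at $x$. It implies $(F_e)$, since $S^{[e]}$ is a direct summand of $S$ and has the same spectrum.

\begin{prop}\label{prop:suff}
Assume $(C_e)$ at $x$. Then $\delta(A_{m,g})=Z_{m,g}=W_{m,g}$ for all $m$ and all $g\in p^eG$. Moreover the following are equivalent, and they hold if $Y$ is fs.
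\begin{enumerate}[(a)]
\item The condition $(F_e)$ holds.
\item The map $\delta:A_m^{[e]}\to Z_m^{[e]}$ is bijective at $x$ for all $m$.
\item The map $\delta:D_2^{[e]}\to Z_2^{[e]}$ is injective at $x$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $g\in p^eG$. By Lemma \ref{lem:Ce}, the $R$-module $S_{p^ig}$ is generated by the $T^{p^ia}$ with $a\in P_g$. Also
\begin{equation}\label{eq:gr}
\delta(V^i[r]\,T^a)=V^i[rT^{p^ia}]\qquad(r\in R).
\end{equation}
The first assertion follows by the $V$-filtration.
\medskip

\noindent
{\bf Step 1.} Description of $\delta$.

If $R$ is replaced by an \'etale neighborhood $R_1$ of $y$, then $A_m$, $D_m$ and $W_m(S)$ are tensored with the \'etale $W_m(R)$-algebra $W_m(R_1)$. This does not affect (a), (b), (c). Passing to the limit, we may assume that $R$ is strictly henselian, with maximal ideal $\fm$ corresponding to $y$.

Let $g\in p^eG$. If $P_g=\emptyset$, then $A_{m,g}=W_{m,g}=0$. Otherwise take $a$ and $\Delta$ as in Lemma \ref{lem:structure}, and put $R_\Delta=R\otimes_{\Z[Q]}\Z[Q+\Delta]$. Then $S_{p^ig}$ is a free $R_\Delta$-module with basis $T^{p^ia}$. As the addition polynomials are isobaric, $(r_i)_i\mapsto(r_iT^{p^ia})_i$ is an additive bijection $W_m(R_\Delta)\to W_{m,g}$.

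The finite \'etale $R$-algebra $R\otimes_{\Z[Q^*]}\Z[\Delta]$ is a product of copies of $R$. They are indexed by the characters $\chi:\Delta\to R^*$ which extend $q\mapsto t^q$ on $Q^*$. The same holds over $W_m(R)$, with the characters $[\chi]$. Define ideals $\fa_\chi\subset R$ and $\fb_\chi\subset W_m(R)$ by the generators
\[ t^q-\chi(q-q_1)t^{q_1}\qquad\text{and}\qquad[t^q]-[\chi(q-q_1)t^{q_1}], \]
respectively, where $q,q_1\in Q$ and $q-q_1\in\Delta$. If $q$ or $q_1$ is a unit, then both are, and the generators vanish. So we may assume $t^q,t^{q_1}\in\fm$. We obtain $S_g\cong R_\Delta=\prod_\chi R/\fa_\chi$, and $\delta:A_{m,g}\to W_{m,g}$ becomes the projection
\begin{equation}\label{eq:chi}
\prod_\chi W_m(R)/\fb_\chi\longrightarrow\prod_\chi W_m(R/\fa_\chi).
\end{equation}
Each $\fa_\chi$ is finitely generated, since $\Z[Q+\Delta]$ is finite over the noetherian ring $\Z[Q]$.

In particular $A_{m,0}$ is a finite product of local rings. The point $x$ lies over the closed point of one factor. Let $\mathbf{1}_x$ be the idempotent of this factor and $\chi_0$ its character of $\Delta_0$. A homogeneous element of $A_m$ which does not vanish at $x$ has the form $T^bz$, with $b\in P^*$ and $z\in A_{m,0}$. So it is invertible in $\mathbf{1}_xA_m$. Annihilators of homogeneous elements are homogeneous. Hence a graded $A_m^{[e]}$-module $M$ vanishes at $x$ if and only if $\mathbf{1}_xM=0$.

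Consider the condition
\[ (*)\qquad\fa_\chi=0\ \text{ for all $g\in p^eG$ with $P_g\neq\emptyset$ and all $\chi$ extending $\chi_0$.} \]
It holds if $Y$ is fs, for then $\Delta=Q^*$. It implies (a), and it implies (b) because $\fa_\chi=0$ gives $\fb_\chi=0$. Conversely, if (a) holds, the graded module $\mathrm{Tor}_1^R(R/\fm,S^{[e]})$ vanishes at $x$. Its components are the $\fa_\chi/\fm\fa_\chi$, so $(*)$ follows from Nakayama's lemma. Clearly (b) implies (c). It remains to prove that (c) implies $(*)$.
\medskip

\noindent
{\bf Step 2.} A bound for the kernel of $A_2\to D_2$.

Put $B=R\otimes_{F,W_2(R)}A_2$, and let $F:A_2\to B$ be the natural map. The map $V:R\to W_2(R)$ induces $V:B\to A_2$. Its image is $I_2A_2$, and we have $zV(b)=V(F(z)b)$ and $FV=p$. Let $\phi:B\to S$ be the $R$-algebra map induced by $F\delta$, and put $\mathcal{K}=\Ker\phi$. Then $\delta V=V\phi$. Hence $\Ker\delta=V(\mathcal{K})$ and $\Ker V\subset\mathcal{K}$. We also have $\Ker V\subset\fm B$, because $W_2(R/\fm)\otimes_{W_2(R)}A_2$ has a basis of monomials over $W_2(R/\fm)$.

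We claim that $\gamma_n(Vb)=V(\frac{p^{n-1}}{n!}b^n)$, for $n\geq1$, is well defined in $A_2/V(\fm\mathcal{K})$. Indeed, $b$ is determined up to an element $c$ of $\Ker V+\fm\mathcal{K}\subset\mathcal{K}\cap\fm B$. For $n\geq2$, replacing $b$ by $b+c$ changes $\frac{p^{n-1}}{n!}b^n$ by $\frac{p^{n-1}}{(n-1)!}b^{n-1}c$ plus a multiple of $c^2$. Both terms lie in $\fm\mathcal{K}$, since $p$ divides $\frac{p^{n-1}}{(n-1)!}$. The divided power axioms follow from $zV(b)=V(F(z)b)$ and $V(b)V(b_1)=pV(bb_1)$, as they do for Witt vectors. So $\gamma$ extends to $A_2/V(\fm\mathcal{K})$, that is,
\[ \Ker(A_2\to D_2)\subset V(\fm\mathcal{K}). \]

\noindent
{\bf Step 3.} Condition (c) implies $(*)$.

By (c) and Step 2, the module $(V(\mathcal{K})/V(\fm\mathcal{K}))^{[e]}$ vanishes at $x$. In the factor $W_2(R)/\fb_\chi$ of \eqref{eq:chi}, the groups $V(\mathcal{K})$ and $V(\fm\mathcal{K})$ are the images of $V(\fa_\chi)$ and $V(\fm\fa_\chi)$. Thus $V(\fa_\chi)\subset V(\fm\fa_\chi)+\fb_\chi$ whenever $\chi$ extends $\chi_0$.

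Since $\fa_\chi\subset\fm$, the Witt vectors $(r_0,r_1)$ with $r_0\in\fa_\chi$ and $r_1\in\fm\fa_\chi$ form an ideal of $W_2(R)$. This ideal contains $\fb_\chi$, because for $r\in\fm$ and $s\in\fa_\chi$ we have
\[ [r+s]-[r]=\Bigl(s,\ \sum_{0<i<p}\tfrac1p\tbinom{p}{i}r^is^{p-i}\Bigr). \]
So it contains $V(\fa_\chi)$. Hence $\fa_\chi=\fm\fa_\chi$, and $\fa_\chi=0$.
\end{proof}

\subsection{Necessity}

\begin{prop}\label{prop:nec}
Let $e,j\geq0$ and $2j+3\leq m\leq\infty$. Suppose that $p^j$ kills the kernel and the cokernel of $\delta:D'^{[e]}_m\to Z'^{[e]}_m$. Then $(C_e)$ holds at $x$. If $j=0$, then $(F_e)$ holds too.
\end{prop}

\begin{proof}
We regard $x$ as a point with values in an algebraically closed field $\Bbbk$. Put $n=2j+3$ and
\[ \Sigma=\Bbbk\otimes_RS^{[e]},\qquad\Sigma'=\Bbbk\otimes_RS'^{[e]},\qquad\overline{A}=W_n(\Bbbk)\otimes_{W_n(R)}A'^{[e]}_n. \]
Let $K=(Q\setminus Q^*)+P$. In $W_n(\Bbbk)\otimes_{W_n(R)}A_n$ we have $T^a=0$ for $a\in K$, and the $T^a$, for $a$ in a set of representatives of $(P\setminus K)/Q^*$, form a basis. So the divided powers extend to this ring, and we get a homomorphism $D'^{[e]}_m\to\overline{A}$. The ring $\overline{A}$ is flat over $W_n(\Bbbk)$, and $\overline{A}/p=\Sigma'$. In particular,
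\begin{equation}\label{eq:flat}
\text{an element of $\overline{A}$ killed by $p^{2j+2}$ has image zero in $\Sigma'$.}
\end{equation}
Since $\Sigma'$ is \'etale over $\Sigma$, its Frobenius is the base change of that of $\Sigma$.

Let $b\in P_{pg}$ with $g\in p^eG$. Then $pV[T^b]\in Z'^{[e]}_m$, so there is an element $\beta\in D'^{[e]}_m$ with
\begin{equation}\label{eq:beta}
\delta(\beta)=p^{j+1}V[T^b].
\end{equation}
The image of $\beta$ in $S'$ is zero. By \eqref{eq:Dtrunc}, we can write $\beta=\sum_iV(\eta_i)z_i$ with $\eta_i\in W_{m-1}(R)$ and $z_i\in D'^{[e]}_m$. The sum is finite if $m<\infty$, and $\eta_i$ tends to zero $V$-adically if $m=\infty$. As $V$ is injective on Witt vectors,
\begin{equation}\label{eq:unV}
p^{j+1}[T^b]=\sum_i\eta_i\,F\delta(z_i)\qquad\text{in }W_{m-1}(S').
\end{equation}

\noindent
{\bf Step 1.} The ring $\Sigma'$ is reduced.

By the monomial basis, the kernel of the Frobenius of $\Sigma$ is spanned by elements of two kinds, with $a,a_1\in P^{[e]}$:
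\begin{enumerate}[(i)]
\item $T^a$, where $pa=q+b$ with $q\in Q\setminus Q^*$ and $b\in P$;
\item $T^a-(t^q)^{1/p}T^{a_1}$, where $pa=q+pa_1$ with $q\in Q^*$.
\end{enumerate}
It suffices to show that they vanish in $\Sigma'$.

In case (i), multiply \eqref{eq:unV} by $[t^q]$ and apply $V$. We find that
\[ p^{j+1}V(1)T^a-\sum_iV([t^q]\eta_i)z_i \]
lies in the kernel of $\delta$, so it is killed by $p^j$. Its image in $\overline{A}$ is $p^{j+2}T^a$, because $t^q=0$ in $\Bbbk$. Now apply \eqref{eq:flat}.

In case (ii), the element $V(1)T^a-V([t^q])T^{a_1}$ lies in the kernel of $\delta$. Its image in $\overline{A}$ is $p(T^a-[(t^q)^{1/p}]T^{a_1})$, and \eqref{eq:flat} applies again.
\medskip

\noindent
{\bf Step 2.} For $b\in P_{pg}$ with $g\in p^eG$, the element $T^b$ is a $p$-th power in $\Sigma'$.

By the lifting property of \'etale maps, $\delta$ sends $A'^{[e]}_n$ into the subring $W_n(S'^{[e]})$. So it induces a ring map $\bar\delta:\overline{A}\to W_n(\Sigma')$ lifting the identity of $\Sigma'$. If $z\in\overline{A}$ has image $z_0\in\Sigma'$, then
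\[ \bar\delta(p^iz)\equiv V^i[z_0^{p^i}]\pmod{V^{i+1}}. \]
By \eqref{eq:beta}, the image $\bar\beta\in\overline{A}$ of $\beta$ satisfies $\bar\delta(\bar\beta)=V^{j+2}[T^{p^{j+1}b}]$. Since $\Sigma'$ is reduced, induction on $i$ gives $\bar\beta\in p^i\overline{A}$ for $i\leq j+2$. Write $\bar\beta=p^{j+2}z$. As $j+2<n$, we get $z_0^{p^{j+2}}=(T^b)^{p^{j+1}}$. Hence $T^b=z_0^p$.
\medskip

\noindent
{\bf Step 3.} The condition $(C_e)$ holds at $x$.

Let $g\in p^eG$ and $b\in P_{pg}\setminus K$. By Step 2, the class of $T^b$ in the cokernel of the Frobenius of $\Sigma$ vanishes at $x$. So $s^pT^b$ is a $p$-th power in $\Sigma$, for some $s\in\Sigma$ with $s(x)\neq0$.

Monomials with exponents outside $P^*$ vanish at $x$. Hence $s^p$ involves a monomial $T^{pc}$ with $c\in P^*\cap P^{[e]}$. Then $b+pc\notin K$, so $T^{b+pc}$ occurs in $s^pT^b$ with a nonzero coefficient. A $p$-th power in $\Sigma$ involves only exponents in $Q^*+pP$. Therefore $b\in Q^*+pP$. Since $G$ has no $p$-torsion, $b\in Q^*+pP_g$.

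By induction on $\ell$, every element of $P_{pg}$ lies in $Q+(P_{pg}\setminus K)$. So $P_{pg}=Q+pP_g$, and Lemma \ref{lem:Ce} applies.
\medskip

\noindent
{\bf Step 4.} If $j=0$, then $(F_e)$ holds.

By $(C_e)$ and \eqref{eq:gr}, the kernel of $D_{i+1}^{[e]}\to D_i^{[e]}$ maps onto the kernel of $Z_{i+1}^{[e]}\to Z_i^{[e]}$. So the kernels of the maps $\delta:D'^{[e]}_i\to Z'^{[e]}_i$ form a projective system with surjective transition maps. Its term of index $m$, or its limit if $m=\infty$, is zero. Hence its term of index $2$ is zero. Proposition \ref{prop:suff} now gives $(F_e)$.
\end{proof}

\section{Comparison isomorphism}

In this section $f:X\to Y$ is a log smooth morphism of fine log schemes on which $p$ is nilpotent. We combine the preceding local results and then give examples.

\subsection{Main theorems}

\begin{theorem}\label{thm:main}
The following are equivalent.
\begin{enumerate}[(a)]
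\item The morphism $c_m$ is a quasi-isomorphism for every $m$ with $1\leq m\leq\infty$.
\item The morphism $c_m$ is a quasi-isomorphism for some $m$ with $3\leq m\leq\infty$.
\item The morphism $f$ satisfies $(C_1)$, and every geometric point of $X$ has a standard chart satisfying $(F_1)$.
\end{enumerate}
In that case every standard chart satisfies $(F_1)$. If $Y$ is fs or $f$ is flat, then (c) is equivalent to $(C_1)$ alone.
\end{theorem}

\begin{proof}
Assume (c), and take such a chart at $x$. By Proposition \ref{prop:suff}, the map $A_m^{[1]}\to Z_m^{[1]}$ is bijective at $x$. Since $D_m^{[1]}$ is a quotient of $A_m^{[1]}$, the map $D_m^{[1]}\to Z_m^{[1]}$ is also bijective at $x$. Proposition \ref{prop:cone}(1) gives (a) for finite $m$, and the case $m=\infty$ follows. Clearly (a) implies (b).

Assume (b), and take any standard chart. By Proposition \ref{prop:cone}(2), the map $D'^{[1]}_m\to Z'^{[1]}_m$ is bijective. Proposition \ref{prop:nec}, with $e=1$ and $j=0$, gives $(C_1)$ and $(F_1)$.

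Finally, $(F_1)$ holds if $f$ is flat. If $Y$ is fs, it follows from $(C_1)$ by Proposition \ref{prop:suff}.
\end{proof}

\begin{theorem}\label{thm:coeff}
The following are equivalent.
\begin{enumerate}[(a)]
\item For every $m\geq1$, every \'etale $U\to X$ and every crystal $\mathcal{E}$ on $U/W_m(Y)$, the morphism $c_m(\mathcal{E})$ is a quasi-isomorphism.
\item The same holds for one integer $m\geq3$, all $U$ and all invertible crystals.
\item The morphism $f$ is flat and satisfies $(C_0)$.
\end{enumerate}
These conditions hold if $f$ is $p$-saturated. The converse is true if $Y$ is fs or $f$ is integral.
\end{theorem}

\begin{proof}
Assume (c). It is inherited by $U$, so we may take $U=X$. Choose a standard chart at a point $x$. By Proposition \ref{prop:suff} with $e=0$, we have $Z_{m,g}=W_{m,g}$ for all $g\in G$, and $A_m\to Z_m$ is bijective at $x$. Let $E$ be the stalk of $\mathcal{E}_{\mathcal{D}}$ at $x$. It is a module over the localization of $A_m$ at $x$, so $E\otimes_{A_m}Z_m=E$. The stalk of $c_m(\mathcal{E})$ is therefore the map in Proposition \ref{prop:dr}(2). This proves (a), which implies (b).

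Assume (b). By Proposition \ref{prop:cone}(3), the map $D'_m\to Z'_m$ is bijective for every standard chart. Proposition \ref{prop:nec} with $e=j=0$ gives (c).

The last assertions follow from Remark \ref{rem:sat} and the flatness of log smooth integral morphisms \cite[Cor.~4.5]{Ka}.
\end{proof}

\begin{rem}
Taking $\mathcal{E}=\mathcal{O}_m$, we see that Theorem \ref{thm:coeff} contains both \cite[Thm.~4.3.2]{HS} and \cite[Cor.~A.2]{HS}. Neither result is used in the proof.
\end{rem}

\begin{theorem}\label{thm:isog}
Assume that $Y$ is fs or that $f$ is flat.
\begin{enumerate}[(1)]
\item Let $e\geq1$. If $f$ satisfies $(C_e)$, then $p^{e-1}$ kills the cohomology sheaves of $\Cone c_m$ for every finite $m$. Conversely, if this holds for one finite $m\geq2e+1$, then $f$ satisfies $(C_e)$.
\item The map $H^*(U,c_\infty)\otimes\Q$ is bijective for every affine \'etale $X$-scheme $U$ if and only if, at each geometric point, $f$ satisfies $(C_e)$ for some $e$.
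\end{enumerate}
\end{theorem}

\begin{proof}
(1) Under our assumption, $(C_e)$ implies $(F_e)$. So the first assertion follows from Propositions \ref{prop:suff} and \ref{prop:cone}(1). The converse follows from Propositions \ref{prop:cone}(2) and \ref{prop:nec}, with $j=e-1$.

(2) Suppose that each point satisfies some $(C_e)$. These conditions are open and become weaker as $e$ grows, so a single $(C_e)$ holds on $U$. By \eqref{eq:cone}, the cohomology sheaves of $\Cone c_m$ on $U$ lie in a finite range of degrees independent of $m$. By (1), the groups $H^i(U,\Cone c_m)$ are killed by a power of $p$ independent of $m$. Hence the groups $H^i(U,\Cone c_\infty)$ are torsion.

Conversely, let $U=\Spec S'$ come from a standard chart at $x$. By \eqref{eq:cone}, the groups $H^i(U,\Cone c_\infty)$ are derived $p$-complete, and almost all of them vanish. By hypothesis they are $p$-power torsion. A derived $p$-complete $p$-power torsion group is killed by a power of $p$ \cite{Bh}. So some $p^{e-1}$ kills them all. Propositions \ref{prop:cone}(2) and \ref{prop:nec} then give $(C_e)$ at $x$.
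\end{proof}

\subsection{Examples}

\begin{example}\label{ex:mult}
Let $Y=\Spec(R,\N)$, where $1$ maps to a non-unit $t\in R$. Let $n_1,\ldots,n_r$ be positive integers, not all divisible by $p$, and put
\[ X=\Spec\bigl(R[T_1,\ldots,T_r]/(T_1^{n_1}\cdots T_r^{n_r}-t),\ \N^r\bigr). \]
There is a point at which all the $T_i$ vanish. So $f$ satisfies $(C_e)$ if and only if the map $\N\to\N^r$, $1\mapsto(n_i)_i$, does.

The best choice of $q'$ in $(C_e)$ is $\lfloor q/p\rfloor$. The condition therefore says that
\[ q\geq pc\ \Longrightarrow\ \lfloor q/p\rfloor\geq c\qquad\text{for all $i$, all $q\in\Z$ and all }c\in(p^e/n_i)\Z. \]
This is true for integral $c$. If $n_i$ does not divide $p^e$, we can take $c=c_0+1/n$ with integers $c_0$ and $n\geq2$. The implication then fails for $q=pc_0+p-1$. Thus $(C_e)$ holds if and only if every $n_i$ divides $p^e$. The three theorems above give the statements made in the introduction.
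\end{example}

\begin{example}
The bound $m\geq3$ in Theorem \ref{thm:main} cannot be lowered. In Example \ref{ex:mult}, let $R$ have characteristic $p$, let $r=1$, and let $n=n_1\geq2$ be prime to $p$. Then $(C_1)$ fails. Here $L=0$ and $D_2=A_2$. Also $Z_2=\delta(A_2)$, because $pV=0$ on $W_1(S)$. By \eqref{eq:cone}, the map $c_2$ is a quasi-isomorphism if and only if $\delta:A_2\to W_2(S)$ is injective. Equivalently, the $R$-algebra map
\[ R[T]/(T^n-t^p)\longrightarrow R[T]/(T^n-t),\qquad T\mapsto T^p, \]
must be injective. This is true for $R=\F_p[t]$, since $0,p,\ldots,(n-1)p$ are distinct modulo $n$. It is false for $R=\F_p$ and $t=0$. So at level $2$ the answer is not determined by the monoids.
\end{example}

\begin{example}
Let $P\subset\N$ be a submonoid with finite complement, and let $f:\Spec(R[P],P)\to\Spec R$ with $R\neq0$. The condition $(C_1)$ says that $p^2h\in P$ implies $ph\in P$. Since large powers of $p$ lie in $P$, this is equivalent to $p\in P$. So the comparison holds for the cuspidal monoid $P=\langle2,3\rangle$ at every prime $p$, although $f$ is never $p$-saturated.
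\end{example}

\begin{example}
The condition $(F_1)$ cannot be omitted for general fine log schemes. Let $p$ be odd, let $P=\N\oplus\Z/2$, and let $Q\subset P$ be generated by $a=(1,0)$ and $b=(1,1)$. Then $G=0$ and $P=Q+pP$, so $(C_0)$ holds. We have
\[ S=S^{[1]}=R/(t^a-t^b)\times R/(t^a+t^b). \]
For $R=\F_p$ and $t^a=t^b=0$, this algebra is flat, and the comparison holds with all coefficients. For $R=\F_p[Q]$ it is not flat, and $c_m$ fails to be a quasi-isomorphism for every $m\geq3$.
\end{example}

\begin{thebibliography}{HK}

\bibitem[Be]{Be} P.~Berthelot, \emph{Rigid cohomology and de Rham-Witt complexes}, Rend. Semin. Mat. Univ. Padova {\bf 128} (2012), 287--344.

\bibitem[Bh]{Bh} B.~Bhatt, \emph{Torsion completions are bounded}, J. Pure Appl. Algebra {\bf 223} (2019), 1940--1945.

\bibitem[Et]{Et} J.-Y.~\'Etesse, \emph{Complexe de de Rham-Witt \`a coefficients dans un cristal}, Compositio Math. {\bf 66} (1988), 57--120.

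\bibitem[HS]{HS} K.~Hirayama and A.~Shiho, \emph{On comparison between relative log de Rham-Witt cohomology and relative log crystalline cohomology}, arXiv:1803.09245.

\bibitem[HK]{HK} O.~Hyodo and K.~Kato, \emph{Semi-stable reduction and crystalline cohomology with logarithmic poles}, Ast\'erisque {\bf 223} (1994), 221--268.

\bibitem[Il]{Il} L.~Illusie, \emph{Complexe de de Rham-Witt et cohomologie cristalline}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 12} (1979), 501--661.

\bibitem[Ka]{Ka} K.~Kato, \emph{Logarithmic structures of Fontaine-Illusie}, in: Algebraic Analysis, Geometry, and Number Theory, Johns Hopkins Univ. Press, 1989, 191--224.

\bibitem[LZ]{LZ} A.~Langer and T.~Zink, \emph{De Rham-Witt cohomology for a proper and smooth morphism}, J. Inst. Math. Jussieu {\bf 3} (2004), 231--314.

\bibitem[Ma]{Ma} H.~Matsuue, \emph{On relative and overconvergent de Rham-Witt cohomology for log schemes}, Math. Z. {\bf 286} (2017), 19--87.

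\bibitem[Og]{Og} A.~Ogus, \emph{Lectures on Logarithmic Algebraic Geometry}, Cambridge Stud. Adv. Math. {\bf 178}, Cambridge Univ. Press, 2018.

\bibitem[St]{St} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Ts]{Ts} T.~Tsuji, \emph{Saturated morphisms of logarithmic schemes}, Tunis. J. Math. {\bf 1} (2019), 185--220.

\bibitem[Ya]{Ya} Z.~Yao, \emph{Logarithmic de Rham-Witt complexes via the d\'ecalage operator}, arXiv:1808.09120.

\end{thebibliography}

\end{document}
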